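\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathtt{f}}
\newcommand{\J}{\mathtt{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Convergence of Lipschitz Carnot-Carath\'eodory distances]
{A short proof of the convergence of Lipschitz Carnot-Carath\'eodory distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
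\subjclass[2020]{53C17; 53C23; 53C60; 93B05}
\keywords{sub-Finsler geometry; Lipschitz vector fields; Gromov--Hausdorff convergence}

\begin{document}

\begin{abstract}
Antonelli, Le Donne and Nicolussi Golo proved that Carnot-Carath\'eodory
distances converge when the Lipschitz vector fields and the norms that define
them converge, provided that the limit is essentially non-holonomic.
We give a short proof of their whole theorem, based on one application of
Gronwall's inequality and one straight-line homotopy.

The local convergence, the convergence on compact sets in the complete case,
and the pointed Gromov--Hausdorff convergence all follow from a single estimate
for truncated distances. The proof also shows that the approximating vector
fields need not be equi-Lipschitz.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A family of vector fields on a manifold, together with a norm that measures the
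cost of following them, defines a distance. We are concerned with the following
question: if the vector fields and the norms converge, do the distances converge
too?

One meets this question when computing tangent cones \cite{Mit,Bel} and
asymptotic cones \cite{Pan}. For smooth vector fields with a bracket-generating
limit, positive answers are given in \cite[Theorem 3.4]{DV},
\cite[Appendix C]{ALN} and \cite[Chapter 12]{LD}. Some special families of
continuous vector fields are treated in \cite{EL}. For Lipschitz vector fields
the answer is the main theorem of Antonelli, Le Donne and Nicolussi Golo
\cite[Theorem 1.4]{ALN}. The purpose of this note is to prove that theorem in a
simpler way.

\medskip
We first recall the terminology of \cite{ALN}. Throughout, $M$ is a smooth
manifold of dimension $m\ge1$ and $\E$ is a finite-dimensional normed space.
A \emph{Lipschitz-vector-field structure} is a locally Lipschitz section $\f$ of
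$\E^*\otimes TM$, so that each $\f(x)$ is a linear map $\E\to T_xM$.
A \emph{continuously varying norm} is a continuous function
$N:M\times\E\to[0,+\infty)$ such that each $N(x,\cdot)$ is a norm.

\begin{definition}[CC distance]
A \emph{trajectory} of $\f$ is an absolutely continuous curve $\gamma:[0,1]\to M$
together with a \emph{control} $u\in L^\infty([0,1];\E)$ such that
$\gamma'=\f(\gamma)u$ almost everywhere. Its \emph{energy} is
\[
\esssup_{s\in[0,1]}N(\gamma(s),u(s)).
\]
The \emph{CC distance} $d_{(\f,N)}(p,q)\in[0,+\infty]$ is the infimum of the
energies of the trajectories from $p$ to $q$.
\end{definition}

Let $U\subset\R^m$ be homeomorphic to a closed $m$-ball. A continuous map
$\phi:U\to M$ is \emph{essentially open at $\hat t\in U$} if the point
$y:=\phi(\hat t)$ is not in $\phi(\partial U)$ and there is an open set
$V\supset\phi(U)$, homeomorphic to $\R^m$, such that
$\phi:\partial U\to V\setminus\{y\}$ is nonzero on reduced homology in degree
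$m-1$. This is \cite[Definition 2.10]{ALN} in the form in which it is used there,
see \cite[Remark 2.11]{ALN} and Appendix~\ref{app} below. We denote by $\Phi^t_X$
the flow of a vector field $X$.

\begin{definition}[Essentially non-holonomic]\label{def:enh}
The structure $\f$ is \emph{essentially non-holonomic} if $\E$ has a basis
$e_1,\dots,e_k$ with the following property, where $X_i:=\f(\cdot)e_i$.
For all $o\in M$ and $T>0$ there are indices $i_1,\dots,i_m$ and a closed
topological ball $U\subset(-T,T)^m$ such that
\[
\phi(t):=\Phi^{t_m}_{X_{i_m}}\circ\dots\circ\Phi^{t_1}_{X_{i_1}}(o)
\]
is defined on $U$ and is essentially open at some point of $U$.
\end{definition}

Here is the result, whose proof is completed in Section~\ref{sec:limits}.

\begin{theorem}\label{thm:main}
Let $\f_\infty$ be an essentially non-holonomic Lipschitz-vector-field structure,
let $N_\infty$ be a continuously varying norm, and set
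$d_\infty:=d_{(\f_\infty,N_\infty)}$.
\begin{enumerate}[label=(\roman*)]
\item If $M$ is connected, then $d_\infty$ is finite.
\item The topology of $d_\infty$ is the manifold topology.
\item Let $\f_n$ be Lipschitz-vector-field structures and $N_n$ continuously
varying norms such that $\f_n\to\f_\infty$ and $N_n\to N_\infty$ uniformly on
compact subsets of $M$ and of $M\times\E$, respectively. Set
$d_n:=d_{(\f_n,N_n)}$. Then each point of $M$ has a neighborhood $W$ such that
$d_n\to d_\infty$ uniformly on $W\times W$.
\item If moreover $d_\infty$ is boundedly compact (equivalently, complete), then
$d_n\to d_\infty$ uniformly on compact subsets of $M\times M$, and
$(M,d_n,o)\to(M,d_\infty,o)$ in the pointed Gromov--Hausdorff sense for every
$o\in M$.
\end{enumerate}
\end{theorem}

In \cite{ALN} the $\f_n$ are also required to be equi-Lipschitz on compact sets.
We do not need this, see Remark~\ref{rem:example}. If $M$ is disconnected, all
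the distances equal $+\infty$ between different components, and such pairs of
points count as contributing no error in (iv).

\medskip
The proof has three steps. First, a control produces almost the same curve, with
almost the same energy, for any two structures far along the sequence
(Lemma~\ref{lem:shadow}). Second, all the points near a given one can reach
\emph{one common point} cheaply, for all those structures (Lemma~\ref{lem:meet}).
Hence they are close to each other, and a small error in the end-point of a curve
can be corrected at a small cost. Third, these two facts show that
$\min\{d_n(p,\cdot),R\}$ converges uniformly on all of $M$ as soon as the closed
$d_\infty$-ball of center $p$ and radius $R$ is compact
(Proposition~\ref{prop:trunc}). Items (iii) and (iv) are the cases of small and
of large $R$.

For comparison, the proof in \cite{ALN} goes through the weak* continuity of the
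End-point map, its uniform openness, the semicontinuity of the energy (obtained
by duality), a relaxation formula for $d_\infty$, and a chaining argument that
leads from (iii) to (iv); see Theorems 2.5 and 2.13, Propositions 3.4 and 3.20,
and Lemma 3.25 there. None of these steps appears here. In particular, we never
pass to the limit in a sequence of controls.

Several ingredients are borrowed. Keeping the control, applying Gronwall's
inequality and correcting the end-point is how Don and Vittone \cite{DV} bound
$d_n$ from above. The closest earlier argument is the one for smooth vector
fields in \cite[Appendix C]{ALN}, see also \cite{LD}. It obtains both bounds in
this way, and we take from it the device of stopping a curve on a
$d_\infty$-sphere. There, end-points are corrected by applying a quantitative
$C^2$ inverse function theorem to flows run forwards and then backwards, which
is not available for Lipschitz fields. The homotopy that we use is the classical
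one of Poincar\'e and Bohl. Topological arguments of this kind were applied to
the stability of controllability by Sussmann \cite{Sus}, and one is used in
\cite[Lemma B.1]{ALN}. Our contribution is to replace the openness of the
End-point map by a meeting point, to replace the passage from local to global by
truncation, and to use the Lipschitz constant of the limit only.

\medskip
Section~\ref{sec:traj} contains the first two steps and proves (i) and (ii).
Section~\ref{sec:limits} contains the third step and proves (iii) and (iv).
Appendix~\ref{app} settles a point in the wording of the definition of essential
openness.

\section{Trajectories of Lipschitz-vector-field structures}\label{sec:traj}

In this section we fix the notation, compare the trajectories of nearby
structures, and find the meeting point.

Let $(\f_n,N_n)$ be as in Theorem~\ref{thm:main}(iii); for items (i) and (ii),
take the constant sequence. Indices range over the compact space
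$\bar\N:=\N\cup\{\infty\}$, and \emph{``for all large $n$'' always includes
$n=\infty$}. An \emph{$n$-trajectory} is a trajectory of $\f_n$, and $\J_n$ is its
energy with respect to $N_n$. The open and closed $d_n$-balls are $B_n$ and
$\bar B_n$.

We use the following standard facts on ordinary differential equations, see
\cite[Appendix C]{Son}. Given a control and an initial point, the equation
$\gamma'=\f_n(\gamma)u$ has a unique maximal solution, which is defined on
$[0,1]$ if it stays in a compact set. Flows of locally Lipschitz vector fields
are continuous. Finally, if $w$ is continuous and $w(s)\le A+L\int_0^sw$ with
$A,L\ge0$, then $w(s)\le Ae^{Ls}$ (Gronwall's inequality).

\subsection{Elementary estimates}

By Whitney's theorem we may regard $M$ as a closed submanifold of some $\R^D$, so
that $\f_n(x)$ is a linear map $\E\to\R^D$. We write $|\cdot|$ for the Euclidean
norm and for the norm of $\E$. The latter plays no role in the theorem, so we
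choose it so that the basis of Definition~\ref{def:enh} consists of unit vectors.

If $K\subset M$ is compact, then so is $K^+:=\{x\in M:\dist(x,K)\le1\}$, where
$\dist$ is Euclidean. There is $c=c(K)\ge1$ such that, for all $n\in\bar\N$,
$x,x'\in K^+$ and $v\in\E$,
\begin{equation}\label{eq:c}
\begin{gathered}
c^{-1}|v|\le N_n(x,v)\le c|v|,\qquad |\f_n(x)v|\le c|v|,\\
|\f_\infty(x)v-\f_\infty(x')v|\le c\,|x-x'|\,|v|.
\end{gathered}
\end{equation}
Indeed, $N_n(x,v)>0$ and $\f_n(x)v$ are continuous functions of $(n,x,v)$ on the
compact set $\bar\N\times K^+\times\{|v|=1\}$, and a locally Lipschitz map is
Lipschitz on compact sets. In particular, an $n$-trajectory of energy $J$ has
Euclidean speed at most $c^2J$ while it is in $K^+$. Therefore
\begin{equation}\label{eq:lower}
\min\{|p-q|,1\}\le c^2\,d_n(p,q)\qquad\text{for all }p\in K,\ q\in M.
\end{equation}

Reversing a trajectory preserves its energy. Two trajectories of energies
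$J,J'>0$, run one after the other for times $J/(J+J')$ and $J'/(J+J')$, give a
trajectory of energy $J+J'$. So $d_n$ is a distance, possibly with infinite
values. The restriction of a trajectory of energy $J$ to an interval of length
$\ell$, rescaled to $[0,1]$, has energy at most $\ell J$. Hence such a trajectory
is a $J$-Lipschitz curve for $d_n$, and $d_n$ is a length distance.

\subsection{Trajectories with the same control}

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $K\subset M$ be compact and let $R,\delta>0$. There is $\eta>0$ such that the
following holds for all large $a,b\in\bar\N$. If $(\gamma,u)$ is an
$a$-trajectory in $K$ with $\J_a(\gamma,u)\le R$, and $p\in M$ satisfies
$|p-\gamma(0)|\le\eta$, then there is a $b$-trajectory $(\sigma,u)$ with
\[
\sigma(0)=p,\qquad \sup_{[0,1]}|\sigma-\gamma|\le\delta,\qquad
\J_b(\sigma,u)\le\J_a(\gamma,u)+\delta .
\]
\end{lemma}

\begin{proof}
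Let $c=c(K)$, so that $|u|\le cR$ almost everywhere. On the compact set
$K^+\times\{|v|\le cR\}$ the norms converge uniformly to a uniformly continuous
function. So there is $0<\delta'<\min\{\delta,1\}$ such that, on this set and for
all large $a,b$,
\begin{equation}\label{eq:norms}
|N_b(x',v)-N_a(x,v)|\le\delta\qquad\text{whenever }|x'-x|\le\delta'.
\end{equation}
Let $\theta_n:=\sup_{K^+}\|\f_n-\f_\infty\|$, which tends to $0$. Let $\sigma$ be
the maximal solution of $\sigma'=\f_b(\sigma)u$ with $\sigma(0)=p$. As long as
$|\sigma-\gamma|\le1$, both curves are in $K^+$. Replacing $\f_a$ and $\f_b$ by
$\f_\infty$ and using \eqref{eq:c}, we get
\[
|\sigma'-\gamma'|\le cR\,\big(\theta_a+\theta_b+c\,|\sigma-\gamma|\big),
\]
and Gronwall's inequality gives
\[
|\sigma-\gamma|\le\big(\eta+cR(\theta_a+\theta_b)\big)e^{c^2R}.
\]
For small $\eta$ and large $a,b$, the right-hand side is at most $\delta'<1$.
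Then $|\sigma-\gamma|$ never reaches $1$, so $\sigma$ stays in $K^+$, is defined
on $[0,1]$, and is $\delta'$-close to $\gamma$. The energy bound follows from
\eqref{eq:norms}.
\end{proof}

\subsection{A common end-point for nearby points}

The next lemma is the only place where essential non-holonomicity enters.

\begin{lemma}[Meeting point]\label{lem:meet}
For all $o\in M$ and $\eps>0$ there are a point $y\in M$ and an open neighborhood
$W$ of $o$ such that, for all large $n$,
\[
d_n(p,y)\le\eps\qquad\text{for every }p\in W.
\]
In particular, $W$ has $d_n$-diameter at most $2\eps$ for all large $n$.
\end{lemma}

\begin{proof}
Let $c=c(\{o\})$ and $K:=\{o\}^+$, and fix $T>0$ with $cmT<\min\{1,\eps/2\}$.
Take $i_1,\dots,i_m$, $U$ and $\phi$ from Definition~\ref{def:enh}, and take $V$
and $y$ from the essential openness of $\phi$. For $t\in U$, let $u_t$ be the
control equal to $mt_je_{i_j}$ on $[\frac{j-1}m,\frac jm)$, for $j=1,\dots,m$.
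The $\infty$-trajectory from $o$ with control $u_t$ ends at $\phi(t)$. Since
$|u_t|\le mT$, its speed is at most $cmT<1$ while it is in $K$. So it stays in
$K$, and its energy is at most $cmT<\eps/2$.

Let $h:V\to\R^m$ be a homeomorphism with $h(y)=0$, and let
$\mu:=\min_{\partial U}|h\circ\phi|>0$. As $\phi(U)$ is a compact subset of $V$,
there is $0<\delta<\eps/2$ such that, for $x\in\phi(U)$ and $x'\in M$,
\begin{equation}\label{eq:chart}
|x'-x|\le\delta\quad\Longrightarrow\quad x'\in V\ \text{ and }\ |h(x')-h(x)|<\mu .
\end{equation}
Apply Lemma~\ref{lem:shadow} with this $K$ and $\delta$, and with $R=\eps$,
$a=\infty$, $b=n$. Set $W:=\{p\in M:|p-o|<\eta\}$, and fix $p\in W$ and a large
$n$. For every $t\in U$, the $n$-trajectory from $p$ with control $u_t$ exists,
and its end-point $g(t)$ satisfies
\[
|g(t)-\phi(t)|\le\delta,\qquad d_n(p,g(t))\le\eps .
\]
It remains to show that $y\in g(U)$.

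The map $g$ is continuous, being a composition of flows, and it takes values in
$V$ by \eqref{eq:chart}. Again by \eqref{eq:chart}, for $t\in\partial U$ the
segment from $h(\phi(t))$ to $h(g(t))$ avoids $0$. Thus $g|_{\partial U}$ and
$\phi|_{\partial U}$ are homotopic in $V\setminus\{y\}$. If $g$ omitted $y$, then
$g|_{\partial U}$ would be null-homotopic in $V\setminus\{y\}$, because it
extends to the ball $U$. So $\phi|_{\partial U}$ would be null-homotopic too,
whereas it is nonzero on reduced homology.
\end{proof}

\begin{corollary}\label{cor:top}
The distance $d_\infty$ induces the manifold topology, and it is finite on each
connected component of $M$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:meet}, every $d_\infty$-ball centered at $o$ contains a
neighborhood of $o$. By \eqref{eq:lower}, every neighborhood of $o$ contains such
a ball. So the topologies agree. The classes of the equivalence relation
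$d_\infty(p,q)<+\infty$ are then open, hence each component lies in one class.
\end{proof}

\section{Limits of CC distances}\label{sec:limits}

In this section we combine the two lemmas above into an inequality between
distances and energies. We use it once in each direction, and then deduce
Theorem~\ref{thm:main}.

\subsection{Convergence of the truncated distances}

\begin{lemma}\label{lem:transfer}
Let $K\subset M$ be compact and let $R,\eps>0$. For all large $a,b\in\bar\N$,
every $a$-trajectory $(\gamma,u)$ in $K$ with $\J_a(\gamma,u)\le R$ satisfies
\[
d_b(\gamma(0),\gamma(1))\le\J_a(\gamma,u)+\eps .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:meet}, $K$ is covered by finitely many open sets whose
$d_b$-diameter is at most $\eps/2$ for all large $b$. By compactness there is
$0<\delta<\eps/2$ such that any $x\in K$ and $x'\in M$ with $|x-x'|\le\delta$ lie
together in one of these sets. Let $\sigma$ be given by Lemma~\ref{lem:shadow}
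with $p=\gamma(0)$. Then
\[
d_b(\gamma(0),\gamma(1))\le\J_b(\sigma,u)+d_b(\sigma(1),\gamma(1))
\le\J_a(\gamma,u)+\delta+\eps/2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:trunc}
Let $K\subset M$ be compact and let $R,\eps>0$. For all large $n$, all $p$ with
$\bar B_\infty(p,R)\subset K$, and all $q\in M$,
\[
\big|\min\{d_n(p,q),R\}-\min\{d_\infty(p,q),R\}\big|\le\eps .
\]
\end{proposition}

\begin{proof}
Let $n$ be so large that Lemma~\ref{lem:transfer} holds for $(a,b)=(\infty,n)$
and for $(a,b)=(n,\infty)$. Set $\rho_j:=\min\{d_j(p,q),R\}$ for $j=n,\infty$.

We first prove $\rho_n\le\rho_\infty+\eps$, which is trivial if $\rho_\infty=R$.
Otherwise, take any $\infty$-trajectory from $p$ to $q$ with energy $J<R$. It
lies in $\bar B_\infty(p,R)\subset K$, so $d_n(p,q)\le J+\eps$ by
Lemma~\ref{lem:transfer}. Now take the infimum over $J$.

We next prove $\rho_\infty\le\rho_n+\eps$, which is trivial if $\rho_n=R$.
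Otherwise, take any $n$-trajectory $\gamma$ from $p$ to $q$ with energy $J<R$.
By Corollary~\ref{cor:top}, the function $s\mapsto d_\infty(p,\gamma(s))$ is
finite and continuous, so there is a first time $\tau$ at which it equals
$\rho_\infty$. The restriction of $\gamma$ to $[0,\tau]$, rescaled, is an
$n$-trajectory in $\bar B_\infty(p,R)\subset K$ with energy at most $J$. By
Lemma~\ref{lem:transfer}, $\rho_\infty=d_\infty(p,\gamma(\tau))\le J+\eps$. Again
take the infimum over $J$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items (i) and (ii) are Corollary~\ref{cor:top}.

Suppose that $K:=\bar B_\infty(o,4r)$ is compact for some $o\in M$ and $r>0$, and
apply Proposition~\ref{prop:trunc} with $R=3r$ and $0<\eps<r$. If
$p,q\in\bar B_\infty(o,r)$, then $\bar B_\infty(p,3r)\subset K$ and
$d_\infty(p,q)\le2r<R-\eps$, so neither minimum equals $R$. Hence
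\begin{equation}\label{eq:unif}
d_n\to d_\infty\quad\text{uniformly on }\bar B_\infty(o,r)\times\bar B_\infty(o,r).
\end{equation}
Taking instead $p=o$ and an arbitrary $q$, we get, for all large $n$,
\begin{equation}\label{eq:balls}
B_\infty(o,r-\eps)\subset B_n(o,r)\subset B_\infty(o,r+\eps).
\end{equation}

By (ii), small closed balls centered at $o$ are compact neighborhoods of $o$. So
\eqref{eq:unif} proves (iii).

By (ii), $d_\infty$ is a locally compact length distance. For such distances,
completeness is equivalent to the compactness of all closed balls, by the
Hopf--Rinow--Cohn-Vossen theorem \cite[Theorem 2.5.28]{BBI}. Under the assumption
of (iv), therefore, \eqref{eq:unif} and \eqref{eq:balls} hold for all $o$ and $r$.
A compact subset of $M$ meets finitely many components, and its part in each of
them lies in a ball, by Corollary~\ref{cor:top}. So \eqref{eq:unif} gives the
uniform convergence on compact sets.

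Finally, consider the inclusion of $(B_n(o,r),d_n)$ into $(M,d_\infty)$. It fixes
$o$. For large $n$, its image contains $B_\infty(o,r-\eps)$ by \eqref{eq:balls},
and it changes distances by less than $\eps$, by \eqref{eq:balls} and by
\eqref{eq:unif} with radius $2r$. The existence of such maps for all $r$ and
$\eps$ gives the pointed Gromov--Hausdorff convergence, by its definition
\cite[Definition 8.1.1]{BBI}.
\end{proof}

\begin{remark}[A sequence that is not equi-Lipschitz]\label{rem:example}
On $\R^3$, with the Euclidean norm on $\E=\R^2$, consider
\[
X=\partial_x,\qquad Y_n=\partial_y+\big(x+n^{-1}\sin(n^2x)\big)\partial_z .
\]
These fields converge uniformly to the Heisenberg frame $X$,
$Y=\partial_y+x\partial_z$, whose CC distance is complete. The limit is
essentially non-holonomic, because
$t\mapsto\Phi_Y^{t_3}\circ\Phi_X^{t_2}\circ\Phi_Y^{t_1}(o)$ has Jacobian $-t_2$,
and so is a local diffeomorphism where $t_2\ne0$. Theorem~\ref{thm:main}(iv)
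applies, although the Lipschitz constants of the $Y_n$ diverge on every open set.
\end{remark}

\appendix
\section{On the definition of essentially open maps}\label{app}

The inclusion $\phi(U)\subset V$ is used in \cite[Remark 2.11]{ALN}, but the text
of \cite[Definition 2.10]{ALN} only asks that $V$ contain $y$ and
$\phi(\partial U)$. We check that the two readings define the same essentially
non-holonomic structures, so that Theorem~\ref{thm:main} holds under either.

Only small values of $T$ matter in Definition~\ref{def:enh}, and for those
$\phi(U)$ lies in a coordinate ball $V'$ around $o$. Suppose that $\phi$
satisfies the weaker condition and that there is a point
$x\in\phi(U)\setminus V$. Let $z$ be the image under $\phi$ of a cycle generating
$\tilde H_{m-1}(\partial U)$, and write $z=\partial\alpha=\partial\beta$, with
$\alpha$ a chain in $V$ and $\beta$ a chain in $V'$. The class of $\alpha$ in
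$H_m(M,M\setminus\{p\})$ is nonzero for $p=y$, by hypothesis, and is zero for
$p=x$. The class of an $m$-cycle in these groups vanishes either at all the
points of a component of $M$ or at none \cite[Section 3.3]{Hat}. Applying this to
$\alpha-\beta$, we see that the class of $\beta$ is nonzero for some
$p\in\{x,y\}$. This means that $z$ is nonzero in
$\tilde H_{m-1}(V'\setminus\{p\})$. So $\phi$ is essentially open in our sense at
a preimage of $p$, with $V'$ in place of $V$.

\begin{thebibliography}{99}

\bibitem{ALN} G.~Antonelli, E.~Le Donne and S.~Nicolussi Golo,
\emph{Lipschitz Carnot-Carath\'eodory structures and their limits},
J. Dyn. Control Syst. \textbf{29} (2023), 805--854.
Statement numbers refer to the version of November 2021, arXiv:2111.06789.

\bibitem{Bel} A.~Bella\"iche,
\emph{The tangent space in sub-Riemannian geometry},
in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

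\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov,
\emph{A Course in Metric Geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{DV} S.~Don and D.~Vittone,
\emph{A compactness result for BV functions in metric spaces},
Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 329--339; arXiv:1803.07545.

\bibitem{EL} S.~Eriksson-Bique and E.~Le Donne,
\emph{Non-smooth sub-Riemannian manifolds with non-integer dimension and a
Poincar\'e inequality}, arXiv:2610.17863 (2026).

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{LD} E.~Le Donne,
\emph{Metric Lie Groups. Carnot-Carath\'eodory Spaces from the Homogeneous
Viewpoint}, Grad. Texts in Math., Springer, 2025; preliminary version
arXiv:2410.07291.

\bibitem{Mit} J.~Mitchell, \emph{On Carnot-Carath\'eodory metrics},
J. Differential Geom. \textbf{21} (1985), 35--45.

\bibitem{Pan} P.~Pansu,
\emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les
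nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem{Son} E.~D. Sontag, \emph{Mathematical Control Theory}, 2nd ed.,
Springer, 1998.

\bibitem{Sus} H.~J. Sussmann,
\emph{Some properties of vector field systems that are not altered by small
perturbations}, J. Differential Equations \textbf{20} (1976), 292--315.

\end{thebibliography}

\end{document}
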